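\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Id}{Id}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
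\numberwithin{equation}{section}

\title{Crepant categorical resolutions and Verdier localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived category of a singular scheme $X$ has been expected to be a Verdier localisation of each of its categorical resolutions. We prove this, up to direct summands, for every weakly crepant resolution of a quasi-projective scheme with hypersurface singularities, provided that the singularities are isolated or the resolution is $X$-linear. The proof works in any characteristic and in mixed characteristic. We then show that the expectation is false in general and that none of our three hypotheses can be omitted. The counterexamples have full exceptional collections and exist over any field. They resolve two fat points, a surface with one node, and a surface singular along a line.
\end{abstract}

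\maketitle

\section{Introduction}
\label{section-introduction}

There are two notions of a resolution of singularities for the bounded derived category $D^b(X)$ of a scheme $X$. Bondal and Orlov \cite[\S5]{BO02} ask for a smooth category $\T$ which has $D^b(X)$ as a \emph{quotient}. Kuznetsov \cite{Kuz08} asks for a smooth category $\T$ which has the perfect complexes $\Perf(X)$ as a \emph{subcategory}, with an adjoint $\pi_*\colon \T \to D^b(X)$ to the inclusion. The second notion is much easier to verify, and has become the standard meaning of \emph{categorical resolution}. The first is the one needed to recover $D^b(X)$, its $K$-theory and its semiorthogonal decompositions from $\T$. It has been expected that the second implies the first, cf.~\cite[\S1]{KS23}, and this has been checked for several particular constructions. In this paper we prove it for a large class of resolutions, however they are constructed, and disprove it in general.

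Our results are as follows:
\begin{enumerate}
\item \emph{Hypersurface singularities (\S\ref{section-fully-faithful}):} If $X$ has hypersurface singularities, then every $X$-linear weakly crepant categorical resolution of $X$ is a localisation up to direct summands. For isolated singularities linearity is not needed.
\item \emph{The kernel (\S\ref{section-kernel}):} For isolated singularities we construct a single object which generates $\Ker \pi_*$.
\item \emph{Crepant morphisms (\S\ref{section-morphisms}):} The same localisation statement holds for the derived direct image along any crepant morphism onto such $X$. There are no restrictions on the characteristic or on the dimension of the fibres.
\item \emph{Counterexamples (\S\ref{section-examples}):} We construct smooth and proper categorical resolutions, both crepant and non-crepant, which are not localisations even up to direct summands.
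\end{enumerate}

We begin with the background. The Bondal--Orlov localisation conjecture, as formulated in \cite[Conjecture 1.9]{Efi20}, concerns a resolution $f\colon Y \to X$ of a variety with rational singularities. It asserts that $\mathbf{R}f_*$ induces an equivalence $D^b(Y)/\Ker \mathbf{R}f_* \simeq D^b(X)$. Efimov proved it for a class of singularities which includes many cones \cite{Efi20}. Mauri and Shinder showed that in characteristic zero the image of $\mathbf{R}f_*$ generates $D^b(X)$ \cite{MS23}. Recently the conjecture was proved for threefolds by Shen and Sun \cite{SS26}, and for varieties of klt type in \cite{klt26}.

For a categorical resolution the question is whether the induced functor
\begin{equation}
\label{eqn-Phi}
\Phi\colon \T/\Ker \pi_* \longrightarrow D^b(X)
\end{equation}
is an equivalence, at least up to direct summands. Following \cite[Definition 1.10]{KS23} we call $\pi_*$ a \emph{categorical contraction} if $\Phi$ is fully faithful and every object of $D^b(X)$ is a direct summand of an object in its image. Efimov showed that the resolutions of Kuznetsov and Lunts \cite{KL15} can be chosen to be localisations \cite{Efi20}. Among \emph{weakly crepant} resolutions, those for which $\pi_*$ is both left and right adjoint to the inclusion, the property was established for particular resolutions of nodal varieties \cite{CGL23, KS23}, of cuspidal varieties \cite{Fie24}, and of simple normal crossing varieties \cite{snc26}. Each of these proofs uses the explicit construction of $\T$.

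All the singularities in this last list are hypersurface singularities. Our main theorem shows that the construction of $\T$ is immaterial:

\begin{theorem*}[Theorem \ref{theorem-main}]
Let $X$ be quasi-projective over a Noetherian ring of finite Krull dimension and let $\pi_*\colon \T \to D^b(X)$ be a categorical resolution. Suppose that:
\begin{itemize}
\item[(a)] $X$ has hypersurface singularities;
\item[(b)] the resolution is weakly crepant;
\item[(c)] the resolution is $X$-linear, or all singular points of $X$ lie in one affine open subset.
\end{itemize}
Then $\pi_*$ is a categorical contraction.
\end{theorem*}

Condition (c) is automatic if $X$ is affine or has finitely many singular points. Our second theorem shows that each of the three conditions is needed:

\begin{theorem*}[Theorems \ref{theorem-fat-points} and \ref{theorem-surfaces}]
Let $k$ be any field. Each of the following projective $k$-schemes has a smooth and proper categorical resolution, with a full exceptional collection, for which $\Phi$ is not full:
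\begin{enumerate}
\item $\Spec k[\varepsilon,z]/(\varepsilon^2,z^2)$. Here \textup{(b)} and \textup{(c)} hold.
\item $\Spec k[\varepsilon]/(\varepsilon^2)$, and a rational surface with a single node. Here \textup{(a)} and \textup{(c)} hold.
\item The blowup of $\mathbb{P}^2$ in the ideal $(a^2,b^2)$, where $a,b$ are affine coordinates. Here \textup{(a)} and \textup{(b)} hold.
\end{enumerate}
\end{theorem*}

Thus the theorem of \cite{klt26} does not extend to categorical resolutions, even for the simplest klt singularity. Our examples are not of the form $D^b(Y) \to D^b(X)$, so they do not bear on the Bondal--Orlov conjecture itself.

The difficulty in proving that $\Phi$ is full is that one has to produce objects of $\Ker \pi_*$, and the definition of a resolution provides none. Crepancy lets us lift to $\T$ every morphism of very negative degree in the singularity category $\Dsg(X)$, after modifying its target by a perfect complex. For a hypersurface the category $\Dsg(X)$ is locally $2$-periodic, so some of these morphisms are invertible at any given point. Their cones are singular on a smaller set, and we conclude by Noetherian induction. No DG enhancements are needed. The closest earlier use of periodicity known to us is by Booth \cite{Boo21}, who recovers the singularity category of a hypersurface $R$ from the derived quotient of an algebra $\mathrm{End}_R(R \oplus M)$ by inverting an element of degree $-2$.

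The counterexamples come from the relation $x = yx^2y$. S\k{a}siada and Cohn \cite{SC67} used it to construct a simple radical ring. For $x$ and $y$ in the maximal ideal it forces $x = 0$ in a complete local ring, but not in an arbitrary one. We encode this relation in an $8$-dimensional DG algebra quasi-isomorphic to $k[\varepsilon]/(\varepsilon^2)$ and take an Auslander resolution of that algebra. The element $x$ is then invisible in $D^b(X)$, but survives in $\T/\Ker\pi_*$.

We leave two questions unanswered.

\emph{Other singularities:} Does every Gorenstein local ring which is not a hypersurface have a weakly crepant resolution which is not a contraction?

\emph{Direct summands:} Under the hypotheses of Theorem \ref{theorem-main}, when is $\Phi$ an equivalence? By \cite{Tho97} this happens precisely when $K_0(\T) \to K_0(D^b(X))$ is surjective. We only verify this in the case treated in Corollary \ref{cor-morphisms}.

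The paper is organised as follows. In \S\ref{section-preliminaries} we fix the definitions and prove two lemmas on singularity categories and generators. In \S\ref{section-localisation} we prove the main theorem and its consequences. In \S\ref{section-examples} we construct the counterexamples.

\section{Preliminaries}
\label{section-preliminaries}

Throughout the paper $X$ is a scheme quasi-projective over a Noetherian ring of finite Krull dimension. We fix an immersion of $X$ into $\mathbb{P}^N$ over that ring and write $L$ for the restriction of $\cO(1)$. Every object of $D^b(X)$ has a bounded above resolution by vector bundles. We write $D^{\leq a}$ and $D^{\geq a}$ for the two halves of the standard $t$-structure on $D^b(X)$.

\subsection{Categorical resolutions}

Let $G$ be an object of a triangulated category. Let $\mathcal{S}_1(G)$ be the class of finite direct sums of shifts of $G$. Let $\mathcal{S}_n(G)$ be the class of objects $Z$ which fit into an exact triangle $Z_1 \to Z \to Z_2$ with $Z_1 \in \mathcal{S}_{n-1}(G)$ and $Z_2 \in \mathcal{S}_1(G)$. Recall that $G$ is a \emph{strong generator} if, for some $n$, every object is a direct summand of an object of $\mathcal{S}_n(G)$ \cite{BVdB03}. We write $\thick(G)$ for the smallest thick subcategory containing $G$.

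\begin{defn}
\label{defn-resolution}
A \emph{partial resolution} of $X$ is an essentially small triangulated category $\T$ with exact functors
$$ \pi^*\colon \Perf(X) \to \T, \qquad \pi_*\colon \T \to D^b(X) $$
and a natural isomorphism $P \simeq \pi_*\pi^*P$, such that:
\begin{enumerate}
\item \emph{Adjunction:} For all $P \in \Perf(X)$ and $G \in \T$ the functor $\pi_*$ induces a bijection
$$\Hom(\pi^*P, G) \to \Hom(\pi_*\pi^*P, \pi_*G).$$
\item \emph{Boundedness:} For all $G,G' \in \T$ we have $\Hom(G,G'[n]) = 0$ for $n \ll 0$.
\end{enumerate}
It is a \emph{categorical resolution} if $\T$ has a strong generator. It is \emph{weakly crepant} if $\pi_*$ also induces bijections
\begin{equation}
\label{eqn-crepancy}
\Hom(G, \pi^*P) \to \Hom(\pi_*G, \pi_*\pi^*P).
\end{equation}
It is \emph{$X$-linear} if for each $G \in \T$ there is an exact functor $(-)\otimes G\colon \Perf(X) \to \T$ with $\pi_*(P \otimes G) \simeq P \otimes \pi_*G$.
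\end{defn}

These conditions are weaker than the usual ones. In \cite{Kuz08} the category $\T$ is admissible in the derived category of a smooth variety, while in \cite{KS23} it is smooth and proper. In both cases it has a strong generator and satisfies the boundedness condition. Likewise, any action of $\Perf(X)$ on $\T$ which satisfies the projection formula makes $\T$ $X$-linear in our sense.

Weak crepancy is defined in \cite{Kuz08} as the existence of \emph{some} bifunctorial isomorphism $\Hom(G,\pi^*P) \simeq \Hom(\pi_*G,P)$. This is equivalent to our definition. Indeed, by the Yoneda lemma such an isomorphism is the map \eqref{eqn-crepancy} followed by composition with some $\epsilon_P\colon \pi_*\pi^*P \to P$. Setting $G = \pi^*P'$ and using the adjunction, we see that $\Hom(P',\epsilon_P)$ is bijective for every perfect $P'$. Hence $\epsilon_P$ is an isomorphism.

Given a partial resolution, we write $\K = \Ker \pi_*$ and $\Q = \T/\K$, and we denote by $\Phi\colon \Q \to D^b(X)$ the induced functor \eqref{eqn-Phi}. It sends no non-zero object to zero, and therefore reflects isomorphisms.

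\subsection{Singularity categories}

The \emph{singularity category} of $X$ is $\Dsg(X) = D^b(X)/\Perf(X)$. For $M \in D^b(X)$ let $\Sing(M)$ be the set of points $\xi \in X$ such that $M_\xi$ is not perfect over $\cO_{X,\xi}$. It is closed, since $M_\xi$ is perfect if and only if some high syzygy of $M$ is free at $\xi$. It is empty if and only if $M$ is perfect.

We say that $X$ has \emph{hypersurface singularities} if each $\cO_{X,\xi}$ is the quotient of a regular local ring by a principal ideal. We use two standard results:
\begin{itemize}
\item \emph{Periodicity} \cite{Eis80}: If $R$ is such a quotient, then every object $M$ of $\Dsg(R)$ satisfies $M \simeq M[2]$.
\item \emph{Locality} \cite[Proposition 1.14]{Orl04}: If an open subset $U \subset X$ contains all singular points of $X$, then the restriction $\Dsg(X) \to \Dsg(U)$ is an equivalence.
\end{itemize}

\begin{lemma}[Spreading Lemma]
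\label{lemma-spreading}
Let $M,M' \in D^b(X)$ and $\xi \in X$, and suppose that $M_\xi \simeq M'_\xi$ in $\Dsg(\cO_{X,\xi})$. Then for some $j \geq 0$ there is a morphism $M \to M' \otimes L^j$ in $\Dsg(X)$ which becomes invertible in $\Dsg(\cO_{X,\xi})$. If all singular points of $X$ lie in an affine open subset $U$ which contains $\xi$, we can take $j = 0$.
\end{lemma}

\begin{proof}
Represent the isomorphism by a diagram $M_\xi \to M'' \leftarrow M'_\xi$ in $D^b(\cO_{X,\xi})$ in which the fibre $P$ of $M'_\xi \to M''$ is perfect. Truncating a resolution of $M'$ by vector bundles gives, for each $r$, a morphism $M' \to M'_r$ with perfect cone and with $M'_r \in D^{\leq -r}$. As $P$ is a bounded complex of free modules, $\Hom(P,(M'_r)_\xi) = 0$ for $r \gg 0$. For such $r$ the map $M'_\xi \to (M'_r)_\xi$ factors through $M''$. We obtain a morphism
$$ M_\xi \to M'' \to (M'_r)_\xi $$
in $D^b(\cO_{X,\xi})$ which is invertible in $\Dsg(\cO_{X,\xi})$.

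The complex $\mathbf{R}\mathcal{H}om(M,M'_r)$ is bounded below and has coherent cohomology. Hence this morphism extends to an affine neighbourhood $X_h = \{h \neq 0\}$ of $\xi$, where $h$ is a section of some $L^d$ with $d > 0$. For the same reason
$$ \Hom_{X_h}(M,M'_r) = \varinjlim_i \Hom_X(M, M'_r \otimes L^{di}), $$
where the transition maps are given by $h$. Since $M'_r \simeq M'$ in $\Dsg(X)$, the first assertion follows. For the second, apply the same argument to $U$ with the ample line bundle $\cO_U$ and use locality.
\end{proof}

\subsection{Strong generators and density}

For affine and projective schemes the following is a variant of the main theorem of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS12}. We give a direct proof in our generality.

\begin{lemma}[Density Lemma]
\label{lemma-density}
Let $\T$ be a categorical resolution of $X$ with a strong generator $G$. Then $\thick(\pi_*G) = D^b(X)$.
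\end{lemma}

\begin{proof}
Let $H = \pi_*G$. We claim that there are constants $c_n \geq 0$ with the following property. For any $Z \in \mathcal{S}_n(H)$ and $a \in \mathbb{Z}$ there is an exact triangle
\begin{equation}
\label{eqn-cut}
Z' \to Z \xrightarrow{t} Z'', \qquad Z' \in D^{\leq a}, \quad Z'' \in D^{\geq a - c_n} \cap \thick(H).
\end{equation}
For $n = 1$ let $Z'$ be the sum of those shifts of $H$ in $Z$ which lie in $D^{\leq a}$, and let $c_1$ be the cohomological amplitude of $H$.

For $n > 1$ write $Z = \Cone(W \to Z_1)$ with $W \in \mathcal{S}_1(H)$ and $Z_1 \in \mathcal{S}_{n-1}(H)$. Choose the triangle \eqref{eqn-cut} for $Z_1$ at $a$ and for $W$ at $a - c_{n-1} - 1$. Then $\Hom(W', Z_1'') = 0$, so $W' \to W \to Z_1$ lifts to $Z_1'$. The $3 \times 3$ lemma gives a triangle \eqref{eqn-cut} with $Z' = \Cone(W' \to Z_1')$, $Z'' = \Cone(W'' \to Z_1'')$ and $c_n = c_{n-1} + c_1 + 2$. This proves the claim.

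Since $P \simeq \pi_*\pi^*P$, there is an $n$ such that every perfect complex is a direct summand of an object of $\mathcal{S}_n(H)$. Let $M \in D^{\geq a+1}$. Choose a perfect $P$ and a morphism $v\colon P \to M$ whose cone $C$ lies in $D^{\leq a - c_n - 2}$. Choose $Z \in \mathcal{S}_n(H)$ with morphisms $P \xrightarrow{i} Z \xrightarrow{r} P$ such that $ri = \Id$, and take the triangle \eqref{eqn-cut}.

As $\Hom(Z',M) = 0$, we have $vr = \beta t$ for some $\beta\colon Z'' \to M$. As $\Hom(C[-1],Z'') = 0$, we have $ti = \alpha v$ for some $\alpha\colon M \to Z''$. Then $\beta\alpha v = v$, and $\Hom(C,M) = 0$ implies $\beta\alpha = \Id$. Thus $M$ is a direct summand of $Z'' \in \thick(H)$.
\end{proof}

\section{The localisation theorem}
\label{section-localisation}

In this section $\T$ is a weakly crepant partial resolution of $X$.

\subsection{Perfect modifications}

\begin{defn}
A \emph{perfect modification} of $E \in \T$ is an object $E'$ together with an exact triangle
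$$ \pi^*P \to E \to E' \to \pi^*P[1], \qquad P \in \Perf(X). $$
\end{defn}

For such $E'$ the morphism $\pi_*E \to \pi_*E'$ is invertible in $\Dsg(X)$. We use it to identify these two objects there.

\begin{lemma}[Lifting Lemma]
\label{lemma-lifting}
Let $G,E \in \T$ be such that
\begin{equation}
\label{eqn-far}
\Hom_\T(G,E[1]) = 0 \quad\text{and}\quad \Hom_{D^b(X)}(\pi_*G,\pi_*E) = 0.
\end{equation}
\begin{enumerate}
\item For any perfect modification $E'$ of $E$ the map $\Hom_\T(G,E') \to \Hom_{D^b(X)}(\pi_*G,\pi_*E')$ is surjective.
\item Any morphism $\pi_*G \to \pi_*E$ in $\Dsg(X)$ is the image of a morphism in $\T$ from $G$ to a perfect modification of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta\colon E' \to \pi^*P[1]$ be the connecting morphism and let $f\colon \pi_*G \to \pi_*E'$. By weak crepancy $\pi_*\delta \circ f = \pi_*e$ for some $e\colon G \to \pi^*P[1]$. Since $\Hom(G,E[1]) = 0$, we have $e = \delta \circ g$ for some $g\colon G \to E'$. Then $\pi_*\delta \circ (f - \pi_*g) = 0$. Thus $f - \pi_*g$ factors through $\pi_*E$, and is zero by \eqref{eqn-far}.

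(2) Represent the morphism by a diagram $\pi_*G \to M \leftarrow \pi_*E$ in which $M$ is the cone of a morphism $P \to \pi_*E$ with $P$ perfect. By adjunction the latter is the image of a morphism $\pi^*P \to E$. Its cone $E'$ is a perfect modification of $E$, and $\pi_*E' \simeq M$ compatibly with the maps from $\pi_*E$. Now apply (1).
\end{proof}

\begin{lemma}
\label{lemma-uniform}
Suppose that $\T$ is $X$-linear and let $G,G' \in \T$. For all $m \gg 0$ the condition \eqref{eqn-far} holds for $G$ and $E = (L^j \otimes G')[-2m]$ simultaneously for all $j \geq 0$.
\end{lemma}

\begin{proof}
The second half of \eqref{eqn-far} is clear, as tensoring with $L^j$ preserves the standard $t$-structure. For the first half, recall that the $j$-th power of the irrelevant ideal of $\mathbb{P}^N$ has a linear free resolution. It gives an exact sequence of vector bundles on $X$
$$ 0 \to (L^{-N})^{\oplus b_N} \to \dots \to (L^{-1})^{\oplus b_1} \to \cO_X^{\oplus b_0} \to L^j \to 0. $$
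Hence $L^j \otimes G'$ is a repeated extension of copies of the objects $(L^{-i} \otimes G')[i]$ with $0 \leq i \leq N$. These finitely many objects do not depend on $j$, so the boundedness condition applies.
\end{proof}

\subsection{$\Phi$ is fully faithful}
\label{section-fully-faithful}

Call $G' \in \T$ \emph{good} if the map
\begin{equation}
\label{eqn-good}
\Phi\colon \Hom_\Q(G,G') \to \Hom_{D^b(X)}(\pi_*G,\pi_*G')
\end{equation}
is bijective for all $G \in \T$. A standard argument reduces this to surjectivity:

\begin{lemma}
\label{lemma-surjective}
If \eqref{eqn-good} is surjective for all $G$, then $G'$ is good.
\end{lemma}

\begin{proof}
Let $g\colon G \to G'$ be a morphism in $\Q$ with $\Phi(g) = 0$, and let $w\colon G' \to G''$ be the morphism to its cone. Then $\Phi(w)$ has a left inverse, which by assumption is $\Phi(r)$ for some $r\colon G'' \to G'$. Since $\Phi$ reflects isomorphisms, $rw$ is invertible. As $wg = 0$, we conclude that $g = 0$.
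\end{proof}

\begin{theorem}
\label{theorem-main}
Let $X$ have hypersurface singularities and let $\T$ be a weakly crepant partial resolution of $X$. Suppose that $\T$ is $X$-linear, or that all singular points of $X$ lie in one affine open subset. Then
$$\Phi\colon \T/\Ker\pi_* \to D^b(X)$$
is fully faithful. If $\T$ is a categorical resolution, then $\pi_*$ is a categorical contraction.
\end{theorem}

\begin{proof}
We show that every $G' \in \T$ is good by Noetherian induction on the closed set $W = \Sing(\pi_*G')$.

If $W$ is empty, then $P = \pi_*G'$ is perfect and the adjunction counit $\pi^*P \to G'$ is invertible in $\Q$. By weak crepancy \eqref{eqn-good} is surjective, so $G'$ is good by Lemma \ref{lemma-surjective}.

Now let $\xi \in W$, and assume that every $C \in \T$ with $\Sing(\pi_*C) \subsetneq W$ is good. Fix $G \in \T$. By Lemma \ref{lemma-surjective} it suffices to prove that \eqref{eqn-good} is surjective for this $G$.

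In the $X$-linear case set $E_j = (L^j \otimes G')[-2m]$ for $j \geq 0$. In the other case consider only $j = 0$ and set $E_0 = G'[-2m]$. By Lemma \ref{lemma-uniform}, respectively by the boundedness condition, we can choose $m$ so that \eqref{eqn-far} holds for the pairs $(G,E_j)$ and $(G',E_j)$ for all these $j$.

By periodicity $\pi_*G'$ and $\pi_*G'[-2m]$ are isomorphic in $\Dsg(\cO_{X,\xi})$. The Spreading Lemma gives, for one of our values of $j$, a morphism $\pi_*G' \to \pi_*E_j$ in $\Dsg(X)$ which is invertible at $\xi$. By Lemma \ref{lemma-lifting}(2) it is the image of some
$$ \theta\colon G' \to E', $$
where $E'$ is a perfect modification of $E_j$. Let $C = \Cone(\theta)$. We have $\Sing(\pi_*E') = W$, so
$$\Sing(\pi_*C) \subset W \setminus \{\xi\}.$$
Thus $C$ and $C[-1]$ are good.

The functor $\Phi$ maps the exact sequence
$$ \Hom_\Q(G,C[-1]) \to \Hom_\Q(G,G') \to \Hom_\Q(G,E') \to \Hom_\Q(G,C) $$
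to the corresponding exact sequence in $D^b(X)$. It is bijective on the first and the last terms. It is surjective on the third term by Lemma \ref{lemma-lifting}(1) applied to the pair $(G,E_j)$. By the four lemma it is surjective on the second term, as desired.

Thus $\Phi$ is fully faithful, and its essential image is a triangulated subcategory. The direct summands of objects of this image therefore form a thick subcategory of $D^b(X)$. If $\T$ has a strong generator, this subcategory is all of $D^b(X)$ by the Density Lemma.
\end{proof}

\subsection{The kernel}
\label{section-kernel}

For the resolutions of nodes and cusps in \cite{CGL23, KS23, Fie24} explicit generators of the kernel are known. For an arbitrary weakly crepant resolution of isolated hypersurface singularities, the cone of a lift of the periodicity isomorphism plays this role.

\begin{prps}
\label{prps-kernel}
Let $X$ have hypersurface singularities and finitely many singular points, all of them closed. Let $\T$ be a weakly crepant partial resolution with $\T = \thick(G)$, and let $m \geq 1$ be such that \eqref{eqn-far} holds for $G$ and $E = G[-2m]$. Then there is a morphism $\theta$ from $G$ to a perfect modification of $G[-2m]$ whose cone $C$ has perfect $\pi_*C$. For any such $\theta$ we have
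$$ \Ker\pi_* = \thick(K), \qquad K = \Cone(\pi^*\pi_*C \to C). $$
\end{prps}

\begin{proof}
Let $U$ be an affine open subset which contains the singular points. For each singular point $\xi$ the Spreading Lemma gives $\phi_\xi\colon \pi_*G \to \pi_*G[-2m]$ in $\Dsg(X) \simeq \Dsg(U)$ which is invertible at $\xi$. Choose $e_\xi \in \cO(U)$ with value $1$ at $\xi$ and $0$ at the other singular points. The morphism modules in $\Dsg(\cO_{X,\xi})$ are finitely generated, since $\cO_{X,\xi}$ is Gorenstein. By Nakayama's lemma $\sum e_\xi\phi_\xi$ is invertible at every singular point, hence in $\Dsg(X)$. Lemma \ref{lemma-lifting}(2) lifts it to the required $\theta$.

Clearly $K \in \K$. Let $\cP \subset \T$ be the essential image of $\pi^*$. By weak crepancy $\Hom(\K,\cP) = 0$, so
$$\Hom_{\T/\cP}(T,-) = \Hom_\T(T,-) \quad\text{for all } T \in \K.$$
In particular, $\K$ embeds fully faithfully into $\T/\cP$. In $\T/\cP$ we can view $\theta$ as a morphism $G \to G[-2m]$ with cone $K$. Let $\T'$ be the quotient of $\T/\cP$ by the triangulated subcategory generated by $K$.

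Let $T \in \K$. Any morphism $T \to G$ in $\T'$ is represented by a diagram $T \leftarrow T_1 \to G$ in $\T/\cP$ with $T_1 \in \K$. By boundedness, the composition of $T_1 \to G$ with the iterate $\theta^i\colon G \to G[-2mi]$ vanishes for $i \gg 0$. As $\theta$ is invertible in $\T'$, we obtain $\Hom_{\T'}(T,G) = 0$. The same applies to all shifts of $T$, and $G$ generates $\T'$, so $T = 0$ in $\T'$. Thus $T \in \thick(K)$ in $\T/\cP$, and hence in $\K$.
\end{proof}

\subsection{Crepant morphisms}
\label{section-morphisms}

\begin{cor}
\label{cor-morphisms}
Let $X$ have hypersurface singularities and let $f\colon Y \to X$ be a proper morphism with $\cO_X \xrightarrow{\sim} \mathbf{R}f_*\cO_Y$ and $f^!\cO_X \simeq \cO_Y$. Then $\mathbf{R}f_*\colon D^b(Y) \to D^b(X)$ is a categorical contraction. If $X$ is of finite type over an algebraically closed field and has finitely many singular points, then
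$$ D^b(Y)/\Ker\mathbf{R}f_* \simeq D^b(X). $$
\end{cor}

\begin{proof}
By the projection formula and Grothendieck duality, $(D^b(Y), \mathbf{L}f^*, \mathbf{R}f_*)$ is an $X$-linear weakly crepant partial resolution. Hence $\Phi$ is fully faithful. For $M \in D^b(X)$ we have an exact triangle
$$ \mathbf{R}f_*\tau_{<-n}\mathbf{L}f^*M \to M \to \mathbf{R}f_*\tau_{\geq -n}\mathbf{L}f^*M. $$
Its first map vanishes for $n \gg 0$, since $\mathbf{R}f_*$ has finite cohomological dimension. Thus $M$ is a direct summand of an object in the image of $\Phi$.

A dense triangulated subcategory is determined by the image of its $K_0$ \cite[Theorem 2.1]{Tho97}. For the last assertion it therefore suffices to show that $K_0(D^b(Y)) \to K_0(D^b(X))$ is surjective. Let $V$ be the smooth locus of $X$. Every object of $D^b(V)$ is the direct image of its pullback, and this pullback extends to an object of $D^b(Y)$. The kernel of $K_0(D^b(X)) \to K_0(D^b(V))$ is generated by the skyscraper sheaves of the singular points. These are direct images of skyscraper sheaves on $Y$, as $f$ is surjective.
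\end{proof}

Here $Y$ may be singular. For crepant resolutions in characteristic zero the corollary also follows from \cite{klt26}, and for projective resolutions of threefolds it follows from \cite{SS26}.

\section{Examples of resolutions which are not localisations}
\label{section-examples}

In this section $k$ is an arbitrary field, $k[\varepsilon]$ denotes $k[\varepsilon]/(\varepsilon^2)$, and DG modules are left modules.

\subsection{The S\k{a}siada--Cohn ring}

Let $\Gamma = k\langle\!\langle u,y \rangle\!\rangle$ be the ring of power series in two non-commuting variables. It is a local domain, and we denote its maximal ideal by $\fm$. The equation
\begin{equation}
\label{eqn-x}
x = u + yx^2y
\end{equation}
has a unique solution $x \in \fm$, obtained by iteration. Let $\Gamma u\Gamma$ be the set of \emph{finite} sums $\sum f_iug_i$, and define
$$ \Lambda = \Gamma/\Gamma u\Gamma. $$
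This is a local ring. The elements $x$ and $y$ lie in its maximal ideal and satisfy $x = yx^2y$. The following result is due to S\k{a}siada and Cohn \cite{SC67}. We include a proof for the convenience of the reader.

\begin{lemma}
\label{lemma-sasiada}
We have $x \neq 0$ in $\Lambda$.
\end{lemma}

\begin{proof}
Each $h \in \Gamma$ has unique expansions
$$ h = h(0) + u\,\partial_u(h) + y\,\partial_y(h) = h(0) + \partial'_u(h)\,u + \partial'_y(h)\,y. $$
We have $\partial(fg) = \partial(f)g$ if $f \in \fm$, and $\partial'(fg) = f\partial'(g)$ if $g \in \fm$. Moreover, for all $f,g \in \Gamma$
$$ \partial_y(fug) = \partial_y(f)ug, \qquad \partial'_y(fug) = fu\,\partial'_y(g). $$
Call a left ideal \emph{$n$-special} if it has the form $\Gamma ug_1 + \dots + \Gamma ug_n$.

\emph{Step 1: If $\fa$ is $n$-special and $b \notin \fa$, then $(\fa : b) = \{a \mid ab \in \fa\}$ is contained in an $n$-special left ideal.}

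We use induction on $n$. If $(\fa:b) = 0$, which is the case for $n = 0$, there is nothing to prove. Otherwise there is a relation
\begin{equation}
\label{eqn-relation}
ab = w_1ug_1 + \dots + w_nug_n
\end{equation}
whose coefficients $a, w_1, \dots, w_n$ are not all zero. If they all lie in $\fm$, then one of $\partial_u$, $\partial_y$ produces a non-zero relation whose coefficients have smaller minimal order. We can thus assume that some coefficient is a unit. As $b \notin \fa$, we have $a \in \fm$. After renumbering and multiplying by a unit on the left, we have $w_1 = 1$.

Let $\fa' = \Gamma ug_2 + \dots + \Gamma ug_n$. Then $\fa = \Gamma ab + \fa'$, so $(\fa:b) = \Gamma a + (\fa':b)$. Applying $\partial_y$ to \eqref{eqn-relation} shows that $\partial_y(a) \in (\fa':b)$. Since $a = u\,\partial_u(a) + y\,\partial_y(a)$, we obtain
$$ (\fa:b) \subset \Gamma u\,\partial_u(a) + (\fa':b). $$
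The induction hypothesis for $\fa'$ completes the step.

\emph{Step 2.} Suppose that $x = \sum_{i=1}^n f_iug_i$ with $n$ minimal. As $x \notin \fm^2$, one of the $g_i$, say $g_1$, is a unit. Applying $\partial_y$ and using \eqref{eqn-x} gives
$$x^2y = \sum_{i=1}^n \partial_y(f_i)ug_i.$$
Multiply this by $g_1^{-1}$ on the right and apply $\partial'_y$. The first summand disappears, and we obtain
$$ x^2\,\partial'_y(yg_1^{-1}) = \sum_{i=2}^n \partial_y(f_i)\,u\,\partial'_y(g_ig_1^{-1}). $$
The series $\partial'_y(yg_1^{-1})$ is a unit, so $x^2$ lies in an $(n-1)$-special left ideal $\fa$. By minimality $x \notin \fa$. By Step 1 the element $x \in (\fa:x)$ then lies in an $(n-1)$-special left ideal, which contradicts minimality.
\end{proof}

\subsection{The DG algebra $B$}

Let $B$ be the graded algebra with generators $\varepsilon, p, q, \beta$ of degrees $0,2,2,3$, in which all products of generators vanish except for $\varepsilon\beta$, $\beta\varepsilon$ and $pq$. It has the basis
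$$ 1, \quad \varepsilon, \quad p, \quad q, \quad \beta, \quad \varepsilon\beta, \quad \beta\varepsilon, \quad pq. $$
Define
$$ d(p) = \varepsilon\beta, \qquad d(q) = \beta\varepsilon, \qquad d(\beta) = pq, $$
and let $d$ vanish on the other basis elements. The Leibniz rule holds because all triple products of generators vanish. Thus $B$ is a DG algebra, and the inclusion $k[\varepsilon] \subset B$ is a quasi-isomorphism.

The six basis elements other than $1$ and $\beta$ span a two-sided DG ideal $I_B$. The quotient $B/I_B = k \oplus k\beta$ has zero differential and projects onto the trivial module $k$.

\begin{prps}
\label{prps-obstruction}
There is no closed degree zero morphism $g\colon M \to B/I_B$ of finite-dimensional DG $B$-modules whose composition with $B/I_B \to k$ is a quasi-isomorphism.
\end{prps}

\begin{proof}
We use a twisted tensor product, as in Koszul duality. Let $M$ be a finite-dimensional DG $B$-module and let $\sigma$ act on $M^i$ by $(-1)^i$. On the finitely generated free right $\Lambda$-module $M \otimes_k \Lambda$ define the endomorphism
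$$ D = d \otimes 1 + \sigma\varepsilon \otimes y + \beta \otimes x + \sigma p \otimes yx - \sigma q \otimes xy, $$
where the second factors act by left multiplication. It is natural with respect to closed degree zero morphisms.

The operator $\sigma$ anticommutes with $d$ and $\beta$, and commutes with $\varepsilon$, $p$ and $q$. By the Leibniz rule the anticommutators of $d$ with $\sigma\varepsilon$, $\beta$, $\sigma p$ and $\sigma q$ are
$$ 0, \qquad pq, \qquad -\sigma\varepsilon\beta, \qquad -\sigma\beta\varepsilon. $$
Hence
\begin{align*}
D^2 &= \bigl(pq \otimes x - \sigma\varepsilon\beta \otimes yx + \sigma\beta\varepsilon \otimes xy\bigr) + \bigl(\sigma\varepsilon\beta \otimes yx - \sigma\beta\varepsilon \otimes xy - pq \otimes yx^2y\bigr) \\
&= pq \otimes (x - yx^2y) = 0.
\end{align*}

If $M$ is acyclic, then $(M \otimes \Lambda, D)$ has no homology. Indeed, choose a $k$-linear $c$ with $dc + cd = \Id_M$. The endomorphism $D(c \otimes 1) + (c \otimes 1)D$ commutes with $D$ and is zero on homology. It is congruent to the identity modulo the maximal ideal of $\Lambda$, and is therefore invertible.

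Now suppose that $g$ exists. The composition $M \to k$ is surjective with acyclic kernel. By the above, $1 \in k \otimes \Lambda$ then lifts to a $D$-cycle in $M \otimes \Lambda$. The image of this cycle under $g$ is a cycle of the form $1 \otimes 1 + \beta \otimes \lambda$ in $(B/I_B) \otimes \Lambda$. But there
$$ D(1 \otimes 1 + \beta \otimes \lambda) = \beta \otimes x, $$
which is non-zero by Lemma \ref{lemma-sasiada}.
\end{proof}

\subsection{Auslander resolutions}
\label{section-auslander}

Consider the following data:
\begin{itemize}
\item A finite-dimensional DG algebra $A = k \oplus J$, with $J$ a nilpotent DG ideal, which contains $B$ as a DG subalgebra.
\item A two-sided DG ideal $I \subset J$ with $I \cap B = I_B$ and $A/I = B/I_B$.
\item A commutative subalgebra $R = k \oplus \fm_R$ of closed degree zero elements of $A$, such that $\fm_R \subset I$ and the inclusion $R \subset A$ is a quasi-isomorphism.
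\end{itemize}
We resolve $\Spec R$ by a version of Auslander's construction, cf.~\cite{KL15, Orl20}. Define two-sided DG ideals
$$ I_0 = A, \qquad I_1 = J, \qquad I_2 = I, \qquad I_{i+1} = I_iJ \ \text{ for } i \geq 2. $$
They decrease strictly until they reach $I_r = 0$, and $I_{i-1}J \subset I_i$ for all $i$. Let $N_i = A/I_i$. Let $\T$ be the triangulated subcategory generated by $N_1, \dots, N_r$ in the \emph{homotopy} category of finite-dimensional DG $A$-modules.

Let $\pi_*\colon \T \to D^b(\Spec R)$ be the restriction of scalars. Identify $\Perf(\Spec R)$ with the homotopy category of bounded complexes of finitely generated free $R$-modules, and let $\pi^*P = A \otimes_R P$. This lies in $\T$, since $N_r = A$.

\begin{prps}
\label{prps-auslander}
The category $\T$ is smooth and proper and has a full exceptional collection of length $r$. It is a categorical resolution of $\Spec R$ for which $\Phi$ is not full. If $A \simeq \Hom_k(A,k)$ as DG $A$-modules, then this resolution is weakly crepant.
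\end{prps}

\begin{proof}
Let $E_i = \Cone(N_i \to N_{i-1})[-1]$ for $1 \leq i \leq r$. As $N_0 = 0$, these objects generate $\T$. For any DG module $M$ the complex $\Hom_A(N_i,M)$ is the subcomplex of $M$ annihilated by $I_i$. Hence $\Hom^\bullet(E_i,M) = 0$ whenever $I_{i-1}M = 0$. It follows that $\Hom^\bullet(E_i,E_j) = 0$ for $j < i$, and that $\Hom^\bullet(E_i,E_i) = \Hom^\bullet(E_i,N_i)$. The latter is the cohomology of the cone of the inclusion
$$ \Hom_A(N_{i-1},N_i) = J/I_i \hookrightarrow A/I_i = \Hom_A(N_i,N_i), $$
which is $k$. Thus $E_1, \dots, E_r$ is a full exceptional collection. All morphism complexes are finite-dimensional, so $\T$ is smooth and proper.

The map $P \to A \otimes_R P$ is a quasi-isomorphism, and
$$\Hom_\T(A \otimes_R P, M) = \Hom_{D(R)}(P,M).$$
Thus $\T$ is a categorical resolution.

Suppose that $\Phi$ is full. The ideal $\fm_R$ annihilates $N_2 = k \oplus k\beta$, so the projection $N_2 \to N_1 = k$ has an $R$-linear section. This section is then the image of a diagram
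$$k \xleftarrow{s} M \xrightarrow{g} N_2$$
in $\T$ in which $s$ is a quasi-isomorphism. The composition of $g$ with $N_2 \to k$ equals $s$ in $D(R)$, so it is a quasi-isomorphism too. After restricting scalars to $B$ this contradicts Proposition \ref{prps-obstruction}.

Finally, suppose that $A \simeq \Hom_k(A,k)$. Then $\Hom_A(M,A) \simeq \Hom_k(M,k)$, so the DG module $A$ is $h$-injective. The restriction $D(A) \to D(R)$ is an equivalence, and hence both maps in
$$ \Hom_\T(M,\pi^*P) \to \Hom_{D(A)}(M,\pi^*P) \to \Hom_{D(R)}(\pi_*M,\pi_*\pi^*P) $$
are bijective.
\end{proof}

A smooth and proper DG category with a full exceptional collection is admissible in the derived category of a smooth projective variety \cite[Theorem 5.8]{Orl16}. Our examples are therefore categorical resolutions in the original sense of \cite{Kuz08} as well.

\subsection{Fat points}

\begin{theorem}
\label{theorem-fat-points}
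\begin{enumerate}
\item The scheme $\Spec k[\varepsilon]/(\varepsilon^2)$ has a smooth and proper categorical resolution, with a full exceptional collection of length $4$, for which $\Phi$ is not full.
\item The scheme $\Spec k[\varepsilon,z]/(\varepsilon^2,z^2)$ has a smooth and proper weakly crepant categorical resolution, with a full exceptional collection, for which $\Phi$ is not full.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{prps-auslander} to $A = B$, $I = I_B$ and $R = k[\varepsilon]$. Here $I_3$ is spanned by $\varepsilon\beta$ and $pq$, and $I_4 = 0$.

(2) Let $A = B \oplus B^*$ be the trivial square zero extension of $B$ by the DG bimodule $B^* = \Hom_k(B,k)$. Let $J$ be the sum of $B^*$ and the augmentation ideal of $B$, and let $I = I_B \oplus B^*$.

The projection $B \to k[\varepsilon]$ which kills $p$, $q$ and $\beta$ is a quasi-isomorphism of DG algebras. Its dual embeds $k[\varepsilon]^*$ into $B^*$ as a quasi-isomorphic DG sub-bimodule. Hence
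$$R = k[\varepsilon] \oplus k[\varepsilon]^* \subset A$$
is a quasi-isomorphic subalgebra. As $k[\varepsilon]^* \simeq k[\varepsilon]$ as a bimodule, we have $R \simeq k[\varepsilon,z]/(\varepsilon^2,z^2)$.

The functional $t(b,\phi) = \phi(1)$ on $A$ is closed of degree zero, and the pairing $t(aa')$ is non-degenerate. Thus $A \simeq \Hom_k(A,k)$, and Proposition \ref{prps-auslander} applies.
\end{proof}

\subsection{Projective surfaces}

Let $a,b$ be coordinates on $\mathbb{A}^2 \subset \mathbb{P}^2$. Let $Z = \Spec R$ be the subscheme defined by one of the ideals $(a^2,b)$ and $(a^2,b^2)$. These are the two fat points of Theorem \ref{theorem-fat-points}. Let $\tau\colon X \to \mathbb{P}^2$ be the blowup of $Z$. Over $\mathbb{A}^2$ it is the divisor
$$ \{t_0a^2 = t_1b\}, \quad\text{respectively}\quad \{t_0a^2 = t_1b^2\}, \qquad\text{in } \mathbb{A}^2 \times \mathbb{P}^1. $$
Thus $X$ is an integral projective surface with hypersurface singularities. In the first case it has a single node. In the second it is singular along the line $\{a = b = 0\}$.

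Let $\iota\colon \mathbb{P}^1_Z \to X$ be the inclusion of the exceptional divisor, and let
$$\Theta(M) = \iota_*\bigl(M \otimes_R \cO_{\mathbb{P}^1_Z}(-1)\bigr).$$
Since $Z$ is a local complete intersection of codimension two, the blowup formula applies, see \cite{BS20} and cf.~\cite[Example 1.2]{KS23}. It states that $\Theta\colon D^b(Z) \to D^b(X)$ is fully faithful and that, with $L_i = \tau^*\cO(i)$, there are semiorthogonal decompositions
\begin{equation}
\label{eqn-blowup}
D^b(X) = \langle \Theta D^b(Z), L_0, L_1, L_2 \rangle, \qquad \Perf(X) = \langle \Theta\Perf(Z), L_0, L_1, L_2 \rangle.
\end{equation}

\begin{theorem}
\label{theorem-surfaces}
Each of these two surfaces has a smooth and proper categorical resolution, with a full exceptional collection, for which $\Phi$ is not full. For the blowup of $(a^2,b^2)$ this resolution is weakly crepant.
\end{theorem}

\begin{proof}
Let $\T$ be the resolution of $Z$ from Theorem \ref{theorem-fat-points}, and let $\T_{dg}$ be its enhancement by DG modules. We replace the first component of \eqref{eqn-blowup} by $\T$, using the gluing of DG categories as in \cite{KL15, Orl16}.

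Let $\mathcal{D}$ be the enhancement of $D^b(X)$ given by the DG quotient of bounded complexes of coherent sheaves by the acyclic ones. The functor $\Theta$ is exact on modules, so applying it termwise lifts $\Theta\pi_*$ to a DG functor $F\colon \T_{dg} \to \mathcal{D}$. Adjoin three objects $L_0,L_1,L_2$ to $\T_{dg}$ and set
$$ \Hom(G,L_i) = \mathcal{D}(FG,L_i), \qquad \Hom(L_i,L_j) = \mathcal{D}(L_i,L_j), \qquad \Hom(L_i,G) = 0 $$
for $G \in \T_{dg}$, with composition induced by $F$. Let $\widetilde{\T}$ be the homotopy category of the pretriangulated hull of the resulting DG category. The DG functor $F$ extends to it in the obvious way, and induces an exact functor $\tilde\pi_*\colon \widetilde{\T} \to D^b(X)$.

By construction $\widetilde{\T} = \langle \T, L_0, L_1, L_2 \rangle$ has a full exceptional collection. The spaces $\Hom^\bullet(FG,L_i)$ are finite-dimensional, as $X$ is projective and Gorenstein. Thus $\widetilde{\T}$ is smooth and proper.

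Let $\widetilde{\cP} \subset \widetilde{\T}$ be the triangulated subcategory generated by $\pi^*R$ and the $L_i$. For $G \in \T$ the functor $\tilde\pi_*$ is bijective on
\begin{itemize}
\item $\Hom^\bullet(\pi^*R,G)$, by adjunction and since $\Theta$ is fully faithful;
\item $\Hom^\bullet(G,L_i)$ and $\Hom^\bullet(L_i,L_j)$, by construction;
\item $\Hom^\bullet(L_i,G)$, since both this space and $\Hom^\bullet(L_i,FG)$ vanish.
\end{itemize}
It is therefore bijective on all morphisms out of objects of $\widetilde{\cP}$. By \eqref{eqn-blowup} it restricts to an equivalence $\widetilde{\cP} \simeq \Perf(X)$. Taking $\tilde\pi^*$ to be a quasi-inverse makes $\widetilde{\T}$ a categorical resolution of $X$. If $\T$ is weakly crepant, then $\tilde\pi_*$ is also bijective on $\Hom^\bullet(G,\pi^*R)$. It is then bijective on all morphisms into objects of $\widetilde{\cP}$, so $\widetilde{\T}$ is weakly crepant.

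The functor $\tilde\pi_*$ respects the semiorthogonal decompositions and is fully faithful on $\langle L_0,L_1,L_2 \rangle$. Hence $\Ker\tilde\pi_* = \Ker\pi_* \subset \T$. It follows that $\T/\Ker\pi_*$ is a full subcategory of $\widetilde{\T}/\Ker\tilde\pi_*$. On this subcategory the induced functor to $D^b(X)$ is $\Theta\Phi$, which is not full.
\end{proof}

By Theorem \ref{theorem-main}, our resolution of the nodal surface is not weakly crepant, and our resolution of the second surface is not $X$-linear.

\end{document}
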